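\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{bft}{Theorem of Barutello, Ferrario and Terracini}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\title{On the limiting configurations of collisions\\
in $n$--body type problems with tame potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Every total or partial collision of a generalized solution is shown to converge to a single central configuration, along an orbit of finite total curvature. The result covers time--dependent quasi--homogeneous and logarithmic potentials that are definable in an o--minimal structure and obey a scale--invariant bound on their second derivatives. It requires neither analyticity, nor isolated central configurations, nor any rate of convergence of the potential to its principal part. Finite total curvature also holds at isolated singularities with the same regularity, of any order other than $2$. Non--definable perturbations are allowed under a Dini condition, which is proved to be optimal.
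\end{abstract}

\noindent 2020 {\it Mathematics Subject Classification.} 70F16, 70F10, 03C64.

\section{Introduction}

Consider a system of $n$ bodies governed by
\begin{equation}\label{eq:intro}
m_i\ddot x_i=\frac{\partial U}{\partial x_i}(t,x),\qquad i=1,\dots,n,
\end{equation}
where $U$ diverges on a collision set $\Delta$. The relative configuration of a colliding group of bodies has a size $r$ and a normalized configuration $s$. For Newtonian forces, $r$ obeys a power law and $s$ approaches the set of central configurations \cite{Sundman,Chazy,Sperling}. Barutello, Ferrario and Terracini \cite{BFT} extended this description to time--dependent potentials of quasi--homogeneous or logarithmic type, and to the generalized solutions produced by variational methods. Since central configurations form continua, these results do not say whether $s$ has a limit. This is the problem of \emph{infinite spin} \cite{Wintner}.

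Moeckel and Montgomery \cite{MM} excluded infinite spin at planar Newtonian total collisions with an isolated limiting shape. Under the same isolation hypothesis, partial collisions were treated in \cite{GSZ,WY25} and higher dimensions in \cite{PZ,YZ}. Wang and Yu \cite[Theorem 1.5]{WY} then removed that hypothesis and settled the problem for all classical collision solutions of the Newtonian problem, in every dimension. Their paper is the closest to this one. It rests on a finite length theorem for an equation on the sphere with a fixed analytic potential, a damping coefficient bounded away from $0$ and $\infty$ in absolute value, and an exponentially small error. That theorem also suits analytic homogeneous potentials with a remainder of power size. It does not apply to logarithmic potentials, for which the damping coefficient is unbounded, or to slowly decaying remainders.

Here the problem is studied for the class of \cite{BFT}. Call a function \emph{tame} if it is definable in an o--minimal structure. This includes everything built from powers, exponentials, logarithms and analytic functions on compact boxes. The known results are improved in three directions.
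\begin{enumerate}
\item For tame potentials in the class of \cite{BFT} with a natural bound on the second derivatives, $s$ has finite length and converges to one central configuration. This covers logarithmic potentials, partial collisions and generalized solutions. The potential may approach its principal part arbitrarily slowly.
\item At an isolated singularity no principal part is needed. Every tame singularity satisfying the derivative bounds has an order $\alpha$, and infinite spin is impossible unless $\alpha=2$. At $\alpha=2$ it does occur.
\item A perturbation that is not tame is allowed if its force has relative size $\omega(r)$, with $\omega$ tame and $\int_0\omega(r)\,dr/r<\infty$. For every tame $\omega$ with divergent integral there is a counterexample. In particular the hypotheses of \cite{BFT} alone do not exclude infinite spin, even when the principal part is analytic.
\end{enumerate}
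The general convergence result is Theorem~\ref{thm:main}. Its consequence for \eqref{eq:intro} is Theorem~\ref{thm:gen}, which strengthens Theorems 3, 5 and 6 of \cite{BFT} (numbered as in the arXiv version). The counterexamples are Theorems~\ref{thm:dini} and~\ref{thm:smooth}. Remark~\ref{rem:open} lists what is left open.

We use $\sigma=-\log r$ as independent variable, and we never replace the potential by its limit as $r\to0$. This leads to a non--autonomous gradient--like system, to which the usual \L ojasiewicz argument does not apply. Proposition~\ref{prop:key} takes its place. The proof of that proposition combines Kurdyka's curves of almost minimal gradient \cite{K} with a bound on the speed of moving tame sets, in the spirit of \cite{DD}, and with a truncation of the desingularizing function. The modified energy to which we apply it is adapted from Haraux and Jendoubi \cite{HJ}; see also \cite{Simon,BBJ,WY}.

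The analogous question for autonomous first order gradient flows is Thom's gradient conjecture \cite{KMP,KP}, recently settled for all o--minimal structures by Do, Jentzen and Kuckuck \cite{DJK}. We do not use their result, and we claim no priority for any idea that Proposition~\ref{prop:key} may share with their work.

\tableofcontents

\section{Gradient trajectories of tame families}

\subsection{Tame functions}

Fix an o--minimal expansion of the real field containing the exponential, for instance $\RR_{\rm an,exp}$. Every o--minimal expansion of the real field is contained in such a structure \cite{Speissegger}. Its definable sets and maps are called \emph{tame}. Tameness is preserved by algebraic operations, compositions, suprema, limits and derivatives. We need three standard facts \cite{vdD,vdDM}.
\begin{description}
\item[(O1)] For each $j$, a tame function on a half--line is eventually $C^j$ and monotone.
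\item[(O2)] A tame family of nonempty sets has a tame selection.
\item[(O3)] Let finitely many tame subsets of the $(\sigma,c)$--plane, and tame maps on them, be given. For large $\sigma$ there are tame $C^1$ functions $c_1(\sigma)<\dots<c_l(\sigma)$ with the following properties. Each of their graphs, and each of the $l+1$ open \emph{bands} they delimit, is contained in or disjoint from each given set. The maps are $C^1$ on the bands in their domains.
\end{description}
By (O1), tame functions have limits in $[-\infty,+\infty]$. Hence any two are eventually comparable, and l'H\^opital's rule can be read in both directions. The derivative of a bounded tame curve is integrable at infinity and tends to zero.

A \emph{gauge} is a positive tame function of $\sigma$ that is integrable at $+\infty$. Gauges tend to zero, and a sum of gauges is a gauge. All statements involving $\sigma$ are meant for $\sigma$ large.

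\begin{lemma}\label{lem:curves}
Let $Q\ge0$ be a tame function on a tame set $X\subset\RR\times\RR^N$. Suppose that $Q(\sigma,\zeta(\sigma))$ is integrable at $+\infty$ for every tame curve $\zeta$ whose graph eventually lies in $X$. Then there is a gauge $\eps$ such that $Q(\sigma,y)\le\eps(\sigma)$ for all $(\sigma,y)\in X$ with $\sigma$ large.
\end{lemma}

\begin{proof}
The fibres of $X$ are eventually empty or eventually nonempty, and only the second case matters. Put $q(\sigma)=\min\{1,\sup_y Q(\sigma,y)\}$. By (O2) there is a tame curve with $Q(\sigma,\zeta(\sigma))\ge q(\sigma)/2$. Thus $q$ is integrable. Being tame, it is eventually smaller than $1$. Take $\eps=q+\sigma^{-2}$.
\end{proof}

\subsection{The length estimate}

Below, $\nabla$ acts on the space variables, subscripts denote partial derivatives, and a prime denotes $d/d\sigma$. The function $H$ need not converge as $\sigma\to\infty$.

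\begin{proposition}\label{prop:key}
Let $Z\subset\RR^N$ be bounded, open and tame, and let $H\in C^1((\sigma_0,\infty)\times Z)$ be tame. Let $z\colon(\sigma_0,\infty)\to Z$ be a $C^1$ curve, not necessarily tame, and put $n(\sigma)=|\nabla H(\sigma,z(\sigma))|$. If
\begin{equation}\label{eq:descent}
\nabla H(\sigma,z)\cdot z'\le-a\,n^2+\eta\,n
\end{equation}
for a constant $a>0$ and a gauge $\eta$, then $\int^\infty n\,d\sigma<\infty$.
\end{proposition}

\begin{proof}
\emph{Step 1. A bounded coordinate on the set of values.}
On $D=\{(\sigma,c):c\in H(\sigma,Z)\}$ define
\[
m(\sigma,c)=\inf\{|\nabla H(\sigma,y)|:y\in Z,\ H(\sigma,y)=c\}.
\]
By (O2) there is a tame map $\Gamma\colon D\to Z$ with $H(\sigma,\Gamma)=c$ and $|\nabla H(\sigma,\Gamma)|\le m+\eta$. By (O3), $D$ is a union of graphs and of bands on which $\Gamma$ is $C^1$. Differentiating $H(\sigma,\Gamma)=c$ in $c$ gives $|\Gamma_c|\ge1/(m+\eta)$.

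After subdividing, on each band one fixed component of $\Gamma_c$ has constant sign and modulus at least $|\Gamma_c|/\sqrt N$. Let $\theta$ be the corresponding component of $\Gamma$, multiplied by $\sqrt N$ and by that sign. Then $\theta$ is bounded, tame and $C^1$ on the bands of $D$. Whenever $(\sigma,H(\sigma,y))$ lies in a band,
\begin{equation}\label{eq:theta}
\theta_c\,\bigl(|\nabla H|+\eta\bigr)\ge1 .
\end{equation}
Here and below $\theta$ is evaluated at $(\sigma,H(\sigma,y))$ and $H$ at $(\sigma,y)$.

\emph{Step 2. The level sets move with integrable speed.}
Let $\zeta$ be a tame curve in $Z$ such that $(\sigma,H(\sigma,\zeta))$ stays in a band. Then
\[
\theta_\sigma+\theta_cH_\sigma=\frac{d}{d\sigma}\theta(\sigma,H(\sigma,\zeta))-\theta_c\nabla H\cdot\zeta' .
\]
The total derivative and $\zeta'$ are integrable, being derivatives of bounded tame functions. Divide by the left side of \eqref{eq:theta} and apply Lemma~\ref{lem:curves}. We obtain a gauge $\eps_1$ such that, at all points where \eqref{eq:theta} applies,
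\begin{equation}\label{eq:speed}
|\theta_\sigma+\theta_cH_\sigma|\le\eps_1\,\theta_c\,\bigl(|\nabla H|+\eta\bigr).
\end{equation}

\emph{Step 3. Truncation.}
Define the gauge $\eps=\eta+\frac2a(2\eps_1+\eta)$. Put $\lambda=\min\{\theta_c,1/\eps\}$ on the bands of $D$ and $\lambda=0$ elsewhere, and let
\[
\Psi(\sigma,c)=\int_{-\infty}^c\lambda(\sigma,u)\,du .
\]
This function is bounded, since $\theta$ is bounded and there are finitely many bands.

Subdivide again, so that on each band of $D$ either $\lambda=\theta_c$ or $\lambda=1/\eps$ throughout. From now on, bands and graphs $c_i$ refer to this subdivision. Proceeding upwards from the lowest band, we see that on each band of $D$ the function $\Psi$ equals $\theta$ or $c/\eps$, plus a tame function of $\sigma$. Hence $\Psi$ is tame and is $C^1$ on the bands. The functions $k_i(\sigma)=\Psi(\sigma,c_i(\sigma))$ are bounded, tame and $C^1$. Since $\Psi$ is $1/\eps(\sigma)$--Lipschitz in $c$, it is also continuous across the graphs.

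Let $\rho=\lambda/\theta_c\in(0,1]$. Along a tame curve $c(\sigma)$ in a band of $D$,
\[
\Psi_\sigma-\rho\,\theta_\sigma=\frac d{d\sigma}\Psi(\sigma,c(\sigma))-\rho\,\frac d{d\sigma}\theta(\sigma,c(\sigma)),
\]
because the terms containing $c'$ cancel. The right side is integrable. So Lemma~\ref{lem:curves} gives a gauge $\eps_2$ with
\begin{equation}\label{eq:drift}
|\Psi_\sigma-\rho\,\theta_\sigma|\le\eps_2\qquad\text{on the bands of }D.
\end{equation}

\emph{Step 4. Times spent in the bands.}
Consider the bounded continuous function $L(\sigma)=\Psi(\sigma,H(\sigma,z(\sigma)))$. When $(\sigma,H(\sigma,z(\sigma)))$ lies in a band,
\begin{equation}\label{eq:Lprime}
L'=(\Psi_\sigma-\rho\,\theta_\sigma)+\rho\,(\theta_\sigma+\theta_cH_\sigma)+\lambda\,\nabla H\cdot z' .
\end{equation}
By \eqref{eq:descent}, \eqref{eq:speed} and \eqref{eq:drift},
\[
L'\le\eps_2+\lambda\bigl[\eps_1(n+\eta)+\eta n-an^2\bigr].
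\]
If $n\ge\eps$, the bracket is at most $(2\eps_1+\eta)n-an^2\le-an^2/2$. Moreover \eqref{eq:theta} gives $\lambda n\ge\min\{n/(n+\eta),n/\eps\}\ge1/2$. If $n<\eps$, the bracket is at most $a\eps^2/2$, and $\lambda\le1/\eps$. In both cases
\begin{equation}\label{eq:band}
L'+\tfrac a4\,n\le\eps_2+a\eps .
\end{equation}

\emph{Step 5. Times spent on the graphs.}
The remaining times form the disjoint closed sets $E_i=\{\sigma:H(\sigma,z(\sigma))=c_i(\sigma)\}$. Along a tame curve $\zeta$ with $H(\sigma,\zeta)=c_i$ we have $H_\sigma-c_i'=-\nabla H\cdot\zeta'$. By Lemma~\ref{lem:curves} there is a gauge $\eps_3$ such that
\[
|H_\sigma-c_i'|\le\eps_3\bigl(|\nabla H|+\eta\bigr)\qquad\text{on }\{H=c_i\}.
\]
At a non--isolated point of $E_i$ we also have $H_\sigma+\nabla H\cdot z'=c_i'$. There \eqref{eq:descent} yields $an^2\le\eta n+\eps_3(n+\eta)$, and so
\begin{equation}\label{eq:graph}
n\le\eta+(\eta+2\eps_3)/a\qquad\text{a.e.\ on }E_i .
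\end{equation}

By \eqref{eq:speed}--\eqref{eq:Lprime}, on compact intervals $L'$ is bounded off $\bigcup E_i$. Near a point of $E_i$, the continuous function $L-k_i$ therefore vanishes on $E_i$ and has bounded derivative elsewhere. It follows that $L$ is locally Lipschitz and that $L'=k_i'$ a.e.\ on $E_i$. The functions $k_i'$ are integrable. Together with \eqref{eq:band} and \eqref{eq:graph}, this shows that $L'+an/4$ is bounded above a.e.\ by an integrable function. Since $L$ is bounded, $n$ is integrable.
\end{proof}

\section{Finite length at total collisions}

Let $\EE$ be the unit sphere of $\RR^k$, $k\ge2$. For \eqref{eq:intro}, norms and gradients refer to the mass metric. We write $x=rs$ with $r=|x|$ and $s\in\EE$, and $\nabla_T$ for the component of the gradient orthogonal to $s$. A \emph{sector} over a tame open set $\Omega\subset\EE$ is a set
\[
\mathcal S=\{rs:0<r<r_0,\ s\in\Omega\}.
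\]
A \emph{Dini modulus} is a tame function $\omega\ge0$ with $\int_0\omega(r)\,dr/r<\infty$.

Throughout this section $V\colon\mathcal S\to(0,\infty)$ is tame and $C^2$, and satisfies:
\begin{description}
\item[(V1)] $|x|\,|\nabla V(x)|+|x|^2|D^2V(x)|\le C\,V(x)$;
\item[(V2)] $\log V(x)/\log(1/|x|)\to\alpha$ uniformly as $x\to0$, and $\alpha\ne2$.
\end{description}
We call $\alpha$ the \emph{order} of $V$. Logarithmic and weaker singularities have order $0$.

We consider a path $x\in C^2([t_1,t_0),\mathcal S)$ such that, for some Dini modulus $\omega$,
\begin{equation}\label{eq:path}
\lim_{t\to t_0}x(t)=0,\qquad
\lim_{t\to t_0}\frac{|\dot x|^2}{2V(x)}=1,\qquad
|x|\,|\ddot x-\nabla V(x)|\le\omega(|x|)\,V(x).
\end{equation}

\subsection{The equation of the orbit}

For $\frac12<|y|<2$ and $y/|y|\in\Omega$ put
\[
\phi(\sigma,y)=\tfrac12\log V\bigl(e^{-\sigma}y/|y|\bigr),\qquad g=\nabla\phi .
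\]
The function $\phi$ is tame. By (V1), $\phi_\sigma$, $g$ and the spatial Hessian $D^2\phi$ are bounded. For $y=s\in\Omega$ and $r=e^{-\sigma}$ we have $g=r\nabla_TV/(2V)$, which is orthogonal to $s$.

\begin{lemma}\label{lem:order}
$x\cdot\nabla V(x)/V(x)\to-\alpha$ uniformly as $x\to0$ in $\mathcal S$.
\end{lemma}

\begin{proof}
The claim is that $\phi_\sigma\to\alpha/2$ uniformly. If it fails, (O1) and (O2) give $\delta>0$ and a tame curve $\zeta$ in $\Omega$ along which $|\phi_\sigma-\alpha/2|\ge\delta$. By (V2), the tame function $\phi(\sigma,\zeta(\sigma))$ equals $\alpha\sigma/2+o(\sigma)$. Hence its derivative $\phi_\sigma+g\cdot\zeta'$ tends to $\alpha/2$. Since $g\cdot\zeta'\to0$, this is a contradiction.
\end{proof}

Put $\beta_0=1-\alpha/2\neq0$ and $\eta(\sigma)=\omega(e^{-\sigma})+\sigma^{-2}$. Note that $\eta$ is a gauge.

\begin{lemma}\label{lem:orbit}
Near $t_0$ we have $\dot r<0$, so that $\sigma=-\log r$ can be used as a parameter. With $p=s'$,
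\begin{equation}\label{eq:orbit}
p'=-|p|^2s+(1+|p|^2)\,(\beta p+\ell g+q_0),
\end{equation}
where $\beta(\sigma)\to\beta_0$, $\ell(\sigma)\to1$ and $|q_0|\le\eta$. Moreover $p$ is bounded.
\end{lemma}

\begin{proof}
Put $\ell=2V(x)/|\dot x|^2$, and define $\beta\in\RR$ and $q\perp s$ by
\[
\frac{r\ddot x}{|\dot x|^2}=(\beta-1)s+q .
\]
By \eqref{eq:path} and Lemma~\ref{lem:order}, $\ell\to1$, $\beta\to\beta_0$, and $q=\ell g+q_0$ with $|q_0|\le\eta$.

For $I=r^2$ we have $\ddot I=2\beta|\dot x|^2$. So $\dot I$ is eventually strictly monotone, and hence eventually has constant sign. This sign is negative, because $I$ is positive and tends to $0$.

From $x=e^{-\sigma}s$ we get $x'=r(p-s)$ and $x''=r(p'-2p+s)$. With $\chi=\ddot\sigma/\dot\sigma^2$, this gives
\[
(1+|p|^2)\,\frac{r\ddot x}{|\dot x|^2}=p'-2p+s+\chi\,(p-s).
\]
Since $s\cdot p'=-|p|^2$, the component along $s$ reads $\chi=2-(1+|p|^2)\beta$. The orthogonal component is then \eqref{eq:orbit}.

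Finally, where $p\ne0$,
\[
(\arctan|p|)'=\beta|p|+q\cdot p/|p| ,
\]
and $q$ is bounded. So there is $P_0$ such that, for $|p|\ge P_0$, this derivative is at most $-1$ if $\beta_0<0$ and at least $1$ if $\beta_0>0$. In the first case $p$ is bounded. In the second, $|p|$ cannot reach $P_0$, for $\arctan|p|$ would then grow without bound.
\end{proof}

\subsection{Convergence of the direction}

\begin{theorem}\label{thm:main}
Let $V$ be a positive tame $C^2$ function on a sector, satisfying {\rm(V1)} and {\rm(V2)}, and let $x$ satisfy \eqref{eq:path}. Then the curves $s=x/|x|$ and $\dot x/|\dot x|$ have finite length in a left neighborhood of $t_0$. There is $s^*\in\EE$ such that
\[
s(t)\to s^*,\qquad \dot x(t)/|\dot x(t)|\to-s^*\qquad\text{as }t\to t_0 .
\]
Furthermore
\begin{equation}\label{eq:torque}
\int^\infty\frac{r\,|\nabla_TV(x)|}{V(x)}\,d\sigma<\infty .
\end{equation}
\end{theorem}

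The length of $\dot x/|\dot x|$ is the total curvature of the orbit.

\begin{proof}
By Lemma~\ref{lem:orbit}, for some $P$ the curve $z=(s,p)$ stays in the bounded open tame set
\[
Z=\{(y,p)\in\RR^{2k}:\tfrac12<|y|<2,\ y/|y|\in\Omega,\ |p|<P\}.
\]
Let $\iota$ be the sign of $\beta_0$. For $0<\kappa<1$ consider the tame $C^1$ function
\[
H(\sigma,y,p)=\iota\Bigl[\phi(\sigma,y)-\tfrac12\log(1+|p|^2)\Bigr]-\kappa\,g(\sigma,y)\cdot p .
\]
Its gradient in $(y,p)$ is
\[
\nabla H=\Bigl(\iota g-\kappa D^2\phi\,p,\ \ -\frac{\iota p}{1+|p|^2}-\kappa g\Bigr).
\]
Thus, for $\kappa$ small, $|\nabla H|$ is bounded above and below by positive multiples of $|p|+|g|$.

Both $p$ and $g$ are orthogonal to $s$, so \eqref{eq:orbit} gives
\begin{align*}
\nabla H\cdot z'={}&-\iota\beta|p|^2-\kappa\ell(1+|p|^2)|g|^2-\kappa D^2\phi[p,p]\\
&+\bigl[\iota(1-\ell)-\kappa\beta(1+|p|^2)\bigr]\,g\cdot p-\bigl[\iota p+\kappa(1+|p|^2)g\bigr]\cdot q_0 .
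\end{align*}
For large $\sigma$, and with $C$ independent of $\kappa$, the right side is at most
\[
-\Bigl(\frac{|\beta_0|}2-C\kappa\Bigr)|p|^2-\frac\kappa2|g|^2+\bigl(C\kappa+|1-\ell|\bigr)|g||p|+C\eta\,(|p|+|g|).
\]
Use $C\kappa|g||p|\le\frac\kappa4|g|^2+C^2\kappa|p|^2$ and fix $\kappa$ small. Since $\ell\to1$, the term containing $|1-\ell|$ is absorbed for large $\sigma$. We obtain
\[
\nabla H\cdot z'\le-a|\nabla H|^2+C'\eta\,|\nabla H|
\]
for some $a,C'>0$. Proposition~\ref{prop:key} now gives $\int^\infty(|p|+|g|)\,d\sigma<\infty$, which contains \eqref{eq:torque}.

By \eqref{eq:orbit}, $|z'|\le C(|p|+|g|+\eta)$. Hence $z$ has finite length and converges. The limit of $p$ is $0$, because $|p|$ is integrable. The assertions on the velocity follow from
\[
\frac{\dot x}{|\dot x|}=\frac{p-s}{\sqrt{1+|p|^2}} .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:isolated}
Let $V$ be a positive tame $C^2$ function on a punctured ball, satisfying {\rm(V1)} and tending to $+\infty$ at the origin. Then $\alpha=\lim_{x\to0}\log V(x)/\log(1/|x|)$ exists. If $\alpha\ne2$, every solution of $\ddot x=\nabla V(x)$ that tends to the origin has a limiting direction, and its orbit has finite total curvature near the collision.
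\end{corollary}

\begin{proof}
By (V1), the quotient is bounded along a fixed ray, where it converges by (O1). Again by (V1), the oscillation of $\log V$ on spheres centered at the origin is bounded. So the limit exists. Conservation of energy gives \eqref{eq:path} with $\omega=0$.
\end{proof}

\begin{remark}
The order $2$ must be excluded. For $V=|x|^{-2}$ in the plane, the incoming solutions of zero energy and angular momentum $0<c<\sqrt2$ are the classical logarithmic spirals $d\vartheta/d\sigma=c/\sqrt{2-c^2}$.
\end{remark}

\section{Generalized solutions and partial collisions}

\subsection{Assumptions and known estimates}

We recall the setting of \cite{BFT}. The set $\Delta\subset\RR^k$ is a closed cone. The potential $U(t,x)$ is positive and $C^1$ for $x\notin\Delta$ and $t$ in an open interval containing $t_0$. It satisfies:
\begin{description}
\item[(U0)] $U\to+\infty$ as $x\to\Delta$, uniformly in $t$;
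\item[(U1)] $|\partial_tU|\le C(U+1)$;
\item[(U2)] $x\cdot\nabla U+\tilde\alpha U\ge-C$ for some $\tilde\alpha\in(0,2)$.
\end{description}
There is also a $C^1$ function $\tilde U(t,s)$, defined for $s\in\EE\setminus\Delta$, which has positive infimum and diverges at $\Delta$ uniformly in $t$. One of the following two conditions holds for small $r$, with $\gamma>0$ and with limits as $r\to0$ that are uniform on compact sets of $(t,s)$.
\begin{description}
\item[(H)] \emph{Quasi--homogeneous case.} For some $\alpha\in(0,2)$,
\[
x\cdot\nabla U+\alpha U\ge-Cr^\gamma U,\qquad r^\alpha U\to\tilde U,\qquad r^{\alpha+1}\nabla_TU\to\nabla_T\tilde U .
\]
\item[(L)] \emph{Logarithmic case.} For some $M(t)$ with bounded derivative and $M_0=M(t_0)>0$,
\[
x\cdot\nabla U+M\ge-Cr^\gamma U,\qquad U+M\log r\to\tilde U,\qquad r\nabla_TU\to\nabla_T\tilde U .
\]
\end{description}
The critical points of $\tilde U(t_0,\cdot)$ are the \emph{central configurations}.

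A \emph{locally minimal solution} is a path that, on a small interval around each time, is a local minimizer of $\int(\frac12|\dot x|^2+U)\,dt$ with fixed ends. A \emph{generalized solution} is a locally uniform limit of locally minimal solutions whose energies converge almost everywhere. For $C^2$ potentials this includes the classical solutions.

Let $\bar x$ be a generalized solution with $\bar x(t)\to\xi\in\Delta$ as $t\to t_0^-$. If $\xi=0$, put $w=\bar x$ and $U_\xi=U$. For partial collisions, $\Delta$ is assumed to be the union of a finite family of linear subspaces, closed under intersection. Then $w$ is the component of the configuration orthogonal to the smallest subspace of the family that contains $\xi$, and one assumes:
\begin{description}
\item[(U5)] near $\xi$ we have $U(t,x)=U_\xi(t,w)+W(t,x)$, where $W$ is $C^1$ and $U_\xi$ satisfies the assumptions above in the space of the variable $w$.
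\end{description}
For $n$ bodies, $w$ consists of the positions relative to the centers of mass of the clusters, and $U_\xi$ is the sum of the interactions inside the clusters. (In \cite{BFT} this summand is written $U(t,w)$; the reduction to total collisions uses only the splitting.) From now on $w=rs$, and $\EE$, $\Delta$, $\tilde U$ refer to $U_\xi$.

We quote the following from Theorems 2, 4 and 6 of \cite{BFT}.

\begin{bft}
In a left neighborhood of $t_0$, the path $\bar x$ has no other collision and solves $\ddot x=\nabla U(t,x)$. There is a constant $b$ such that the following hold as $t\to t_0^-$.

In case {\rm(H)}, $b>0$ and, with $K=\frac{2+\alpha}2\sqrt{2b}$,
\[
r^\alpha U_\xi(t,w)\to b,\qquad r^\alpha\dot r^2\to2b,\qquad r^{2+\alpha}|\dot s|^2\to0,\qquad r\sim[K(t_0-t)]^{\frac2{2+\alpha}} .
\]

In case {\rm(L)},
\[
U_\xi(t,w)+M\log r\to b,\qquad r|\dot s|\to0,\qquad -\dot r\sim\frac r{t_0-t}\sim\sqrt{-2M_0\log(t_0-t)} .
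\]
\end{bft}

We add a single assumption.
\begin{description}
\item[(T)] Every compact subset of $\EE\setminus\Delta$ has a tame open neighborhood $\Omega$, relatively compact in $\EE\setminus\Delta$, with the following property. On a sector over $\Omega$ there is a positive tame $C^2$ function $V$ satisfying (V1), such that $U_\xi(t,x)/V(x)\to1$ as $(t,x)\to(t_0,0)$ and
\[
|x|\,|\nabla U_\xi(t,x)-\nabla V(x)|\le\bigl(\omega(|x|)+C|t-t_0|^{\gamma_1}\bigr)V(x)
\]
for $t$ near $t_0$. Here $\gamma_1>0$ and $\omega$ is a Dini modulus.
\end{description}
One may take for $V$ the principal part of the potential, if this is tame and $C^2$ and the remainder is small enough. The next proposition shows that no smallness is needed when the potential itself is tame.

\begin{proposition}\label{prop:T}
Suppose that every compact subset of $\EE\setminus\Delta$ lies in the base of a sector on which $U_\xi(t_0,\cdot)$ is tame, and on which $U_\xi(t,\cdot)$ is $C^2$ and satisfies {\rm(V1)} uniformly for $t$ near $t_0$. Then {\rm(T)} holds with $V=U_\xi(t_0,\cdot)$, $\omega=0$ and $\gamma_1=1/2$.
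\end{proposition}

\begin{proof}
Put $\delta=|t-t_0|^{1/2}$ and $R=U_\xi(t,\cdot)-V$. Near the origin $U_\xi\ge1$, so (U1) and Gronwall's lemma give $|R|\le C\delta^2V$.

Let $x$ belong to a slightly smaller sector. For small $\delta$, the ball of center $x$ and radius $\delta|x|$ lies in the given sector, and $V\le2V(x)$ on it by (V1). Taylor's formula on this ball gives
\[
\delta|x|\,|\nabla R(x)|\le2\sup|R|+\tfrac12\delta^2|x|^2\sup|D^2R|\le C\delta^2V(x).\qedhere
\]
\end{proof}

\subsection{Uniqueness of the limiting configuration}

\begin{theorem}\label{thm:gen}
Assume {\rm(U0)--(U2)}, either {\rm(H)} or {\rm(L)}, and {\rm(T)}; for partial collisions assume also {\rm(U5)}. Let $\bar x$ be a generalized solution with a collision at $t_0$. Then $s$ and $\dot w/|\dot w|$ have finite length in a left neighborhood of $t_0$. They converge to $s^*$ and $-s^*$, where $s^*\notin\Delta$ is a central configuration with $\tilde U(t_0,s^*)=b$. In particular the blow--up is unique: as $t\to0^+$,
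\[
\frac{w(t_0-t)}{(Kt)^{2/(2+\alpha)}}\to s^*\quad\text{in case {\rm(H)}},\qquad
\frac{w(t_0-t)}{t\sqrt{-2M_0\log t}}\to s^*\quad\text{in case {\rm(L)}}.
\]
The same holds, with time reversed, on the right of $t_0$.
\end{theorem}

\begin{proof}
We first check that $s$ stays away from $\Delta$. Fix $t$ and $s$, and let $\varrho$ range over $(0,r]$. In case (H), the function $e^{C\varrho^\gamma/\gamma}\varrho^\alpha U_\xi(t,\varrho s)$ is nondecreasing in $\varrho$. Therefore
\[
\tilde U(t,s)\le e^{Cr^\gamma/\gamma}\,r^\alpha U_\xi(t,rs).
\]
In case (L), the function $Y(\varrho)=U_\xi(t,\varrho s)+M\log\varrho$ satisfies
\[
\partial_\varrho\bigl(e^{C\varrho^\gamma/\gamma}Y\bigr)\ge CM\,e^{C\varrho^\gamma/\gamma}\varrho^{\gamma-1}\log\varrho ,
\]
so that $\tilde U(t,s)\le e^{Cr^\gamma/\gamma}Y(r)+o(1)$ as $r\to0$. In both cases the quoted estimates show that $\tilde U(t,s(t))$ is bounded. Hence $s(t)$ eventually stays in a compact subset of $\EE\setminus\Delta$. Let $\Omega$ and $V$ be given by (T) for this subset.

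Next we verify the hypotheses of Theorem~\ref{thm:main} for the path $w$. The function $V$ has order $\alpha\in(0,2)$ in case (H) and order $0$ in case (L). The quoted estimates give $|\dot w|^2\sim2U_\xi(t,w)\sim2V(w)$. They also give $t_0-t\le r$ near $t_0$. By (U5), $\ddot w-\nabla U_\xi(t,w)$ is bounded. Since $V\ge1$ near the origin,
\[
r\,|\ddot w-\nabla V(w)|\le\bigl(\omega(r)+Cr^{\gamma_1}+Cr\bigr)V(w),
\]
and the factor in parentheses is a Dini modulus. Theorem~\ref{thm:main} now yields the finite lengths and the limit $s^*$. The limits in (H) or (L) give $\tilde U(t_0,s^*)=b$.

Finally, \eqref{eq:torque} and (T) imply
\[
\int^\infty\frac{r\,|\nabla_TU_\xi(t,w)|}{V(w)}\,d\sigma<\infty .
\]
Put $d=|\nabla_T\tilde U(t_0,s^*)|$. The integrand equals $(d+o(1))/b$ in case (H), and $(d+o(1))/(M_0\sigma)$ in case (L). In either case convergence forces $d=0$.
\end{proof}

\section{Collisions with infinite spin}

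\subsection{Slowly decaying remainders}

\begin{theorem}\label{thm:dini}
In the plane, let $V=|x|^{-\alpha}$ with $0<\alpha<2$, or $V=1-\log|x|$. Let $\omega>0$ be tame, with $\int_0\omega(r)\,dr/r=\infty$. Then there is an autonomous $C^2$ potential $U$ on a punctured disc with the following properties.
\begin{enumerate}
\item[(a)] $U$ satisfies {\rm(U0)--(U2)} and {\rm(V1)}. It satisfies {\rm(H)} for the first choice of $V$ and {\rm(L)} for the second, with $\tilde U\equiv1$.
\item[(b)] $U/V\to1$ at the origin, and $|x|\,|\nabla U-\nabla V|\le C\omega(|x|)V$.
\item[(c)] A solution of $\ddot x=\nabla U(x)$ reaches the origin in finite time and turns around it infinitely many times.
\end{enumerate}
\end{theorem}

\begin{proof}
We work in the coordinates $(\sigma,\vartheta)$, where $\vartheta$ is the polar angle. In the first case put $G=V=e^{\alpha\sigma}$ and $\tau=\sigma$. In the second, $V=1+\sigma$, and we put $G=1$, $\tau=\log V$ and $\alpha=0$. In both cases $\tau'=G/V$. Define
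\[
\nu=\min\{\omega(e^{-\sigma}),\,\tau'/\tau\},\qquad \mu=\nu/\tau'\le1/\tau .
\]
The tame function $\nu$ eventually equals one of its two entries, so it is not integrable. As it also tends to $0$, the limit of $\nu'/\nu$ can be neither negative nor positive. Hence $\nu'/\nu\to0$ and $\mu'/\mu\to0$. From $1/\mu\ge\tau$, l'H\^opital's rule gives $(1/\mu)'\ge(1-o(1))\tau'$, that is,
\begin{equation}\label{eq:mu}
-\mu'\ge(1-o(1))\,\mu\nu>0 .
\end{equation}

Let $\Theta$ be a primitive of $\nu$, so that $\Theta\to\infty$. Set
\[
V_1=V+5G\mu=V(1+5\nu),\qquad U=V_1+GA\sin(\vartheta-\Theta),
\]
where the tame function $A(\sigma)$ is defined by
\begin{equation}\label{eq:A}
GA=\frac{V_1}{1+\nu^2}\Bigl(\frac{2\nu'}{1+\nu^2}-2\nu+\frac{V_1'}{V_1}\,\nu\Bigr).
\end{equation}
Since $V_1'/V_1\to\alpha$, we have $A\sim-(2-\alpha)\mu$. By l'H\^opital's rule, $A'\sim-(2-\alpha)\mu'$.

The derivatives of the bounded tame functions $\mu$, $\nu$ and $A$ tend to $0$. This gives (V1) for $U$ and the limits required in (H) or (L), with $M=1$ in the latter. The first derivatives of $U-V$ in $(\sigma,\vartheta)$ are $O(G\mu)=O(\nu V)$, which gives (b). By \eqref{eq:mu},
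\[
\partial_\sigma\frac{U-V}G\le5\mu'+|A'|+|A|\nu\le5\mu'+(4+o(1))|\mu'|<0 .
\]
This is the inequality in (H) or (L), with $C=0$. Conditions (U0)--(U2) follow, and (a) is proved.

By the Maupertuis--Jacobi principle, the extremals of
\[
\int e^{-\sigma}\sqrt{U\,(1+\vartheta'^2)}\,d\sigma ,
\]
parametrized so that $|\dot x|^2=2U$, solve $\ddot x=\nabla U$. Their equation is
\[
\frac{\vartheta''}{1+\vartheta'^2}=\vartheta'+\frac{U_\vartheta-\vartheta'U_\sigma}{2U}.
\]
On the curve $\vartheta=\Theta$ we have $U=V_1$, $U_\vartheta=GA$ and $U_\sigma=V_1'-GA\nu$. There the equation reduces to \eqref{eq:A}, so this curve is an orbit. It has finite Euclidean length and $U\to\infty$ along it, so the origin is reached in finite time. This proves (c).
\end{proof}

Thus, for the Kepler problem, a perturbing force of relative size $|\log r|^{-1-\delta}$ cannot produce infinite spin in Theorem~\ref{thm:gen} when $\delta>0$, and can when $\delta=0$. For the logarithmic potential the corresponding threshold is $(\log|\log r|)^{-1-\delta}$.

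\subsection{Smooth homogeneous potentials}

Tameness cannot be replaced by smoothness, even for exactly homogeneous potentials and minimizing trajectories. We use a variant of the classical spiralling gradient line \cite{PdM,AMA}. A similar phenomenon for harmonic maps was found by White \cite{White}.

\begin{theorem}\label{thm:smooth}
For every $\alpha\in(0,2)$ there is a positive $U\in C^\infty(\RR^3\setminus\{0\})$, homogeneous of degree $-\alpha$, with a collision solution whose direction accumulates on a whole great circle. This solution minimizes the action among all paths from its initial point to the origin.
\end{theorem}

\begin{proof}
Let $(y,\vartheta)$ be Mercator coordinates on $\EE$. They are conformal, and the equator is $\{y=0\}$. Choose $F\in C^\infty(\EE)$ that vanishes for $y\le0$ and for $y\ge2$, with
\[
F=e^{-1/y}\Bigl(1-\frac{\sin(\vartheta-1/y)}{1+y^4}\Bigr)\qquad\text{for }0<y\le1 .
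\]
On the curve $\vartheta=1/y$, $0<y<1$, we have
\[
(F_y,F_\vartheta)=\frac{e^{-1/y}}{1+y^4}\,(y^2,-1).
\]
This vector is nonzero and tangent to the curve. So the curve is an orbit of $-\nabla F$, and its limit set is the equator.

Put $\beta_0=1-\alpha/2$ and $S=r^{\beta_0}e^{F(s)}$, and let
\[
U=\tfrac12|\nabla S|^2=\tfrac12r^{-\alpha}e^{2F}\bigl(\beta_0^2+|\nabla F|^2\bigr).
\]
A solution of $\dot x=-\nabla S$ satisfies $\ddot x=D^2S\,\nabla S=\nabla U$. It also satisfies $\dot r=-\beta_0r^{-\alpha/2}e^F$ and $s'=-\nabla F/\beta_0$. Hence it reaches the origin in finite time, and its direction follows the spiral if it starts on it.

Along any path $\zeta$, up to its first arrival at the origin,
\[
\tfrac12|\dot\zeta|^2+U(\zeta)\ge-\frac d{dt}S(\zeta).
\]
So the action is at least the initial value of $S$, and equality holds for our solution.
\end{proof}

\section{Examples and further remarks}

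In the first three examples $U=\sum_{i<j}U_{ij}(t,x_i-x_j)$, with $x_i\in\RR^d$ for any $d$, and $\varrho=|x_i-x_j|$. Proposition~\ref{prop:T} applies to each of them, and so Theorem~\ref{thm:gen} holds at every collision. Since $s^*\notin\Delta$, the direction $(x_i-x_j)/\varrho$ of every colliding pair then has finite length. When several clusters collide simultaneously, each one converges to its own central configuration.

\begin{example}[Logarithmic potentials]
Take $U_{ij}=-m_i(t)m_j(t)\log\varrho$, with positive $C^1$ coefficients and a constant added to make $U$ positive near the collision. Condition (L) holds, with $M=\sum m_im_j$ summed over the colliding pairs. Hence the logarithmic $n$--body problem has no infinite spin.
\end{example}

\begin{example}[Quasi--homogeneous and anisotropic potentials]
Take $U_{ij}=m_i(t)m_j(t)\varrho^{-\alpha}$ with $0<\alpha<2$, possibly adding lower order terms $c_{ij}\varrho^{-\alpha'}$ with $0<\alpha'<\alpha$ and $c_{ij}\ge0$. Each term may be multiplied by a positive analytic function of $(x_i-x_j)/\varrho$, as in Gutzwiller's anisotropic problem. Condition (H) holds. The Newtonian case gives back the collision theorem of \cite{WY}.
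\end{example}

\begin{example}[Remainders beyond the Dini threshold]
For small $\varrho$ take
\[
U_{ij}=\frac1{\varrho^{\alpha}}\Bigl(m_im_j+\frac{c_{ij}}{\log|\log\varrho|}\Bigr),\qquad c_{ij}\ge0 .
\]
The expression in parentheses is nondecreasing in $\varrho$, so (H) holds. For $c_{ij}>0$ the remainder is much larger than the one that produces infinite spin in Theorem~\ref{thm:dini}. Nevertheless $s$ converges, because the potential is tame.
\end{example}

\begin{example}[Singularities that are neither quasi--homogeneous nor logarithmic]
Let $A>0$ and $B$ be analytic on $\EE$. Corollary~\ref{cor:isolated} applies to
\[
A(s)\,r^{-\alpha}|\log r|^{\delta}\quad(0<\alpha\ne2,\ \delta\in\RR)\qquad\text{and to}\qquad\log|\log r|+B(s).
\]
\end{example}

\begin{remark}\label{rem:open}
The conclusion fails if tameness, the Dini condition, or the restriction $\alpha\ne2$ is simply dropped. Three questions are not settled here.

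First, we do not know whether the bound on $D^2V$ in (V1) can be removed, which would give Theorem~\ref{thm:gen} for all tame $C^1$ potentials in the class of \cite{BFT}. Second, we prove nothing for singularities of order $2$ with $|x|^2V\to0$. Third, when the singular set is larger than a point, Theorem~\ref{thm:main} requires the motion to stay in a sector where (V1) holds. We have verified this only under (H) or (L). It need not hold for forces that are not attractive, whose collisions are studied in \cite{DQ}.
\end{remark}

\end{document}
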